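\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Tg}{T_{\rm gel}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\fin}{$\Box$\vspace{5pt}}

\begin{document}

\title{Gelation for Smoluchowski's coagulation equation\\ with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the gelation time of Smoluchowski's coagulation equation,
up to constants depending only on the kernel,
for all initial data with finite number and mass and for all weak solutions.
For the kernel $x^ay^b+x^by^a$ with $a\le b\le 1$ and $\gamma=a+b>1$,
the reciprocal of the gelation time is comparable to
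$$
\sup_{R>0}\,R^{\gamma-1}\int_{[R,\infty)}x\,\mu_0(dx)\quad\mbox{if $b<1$},
\qquad
\int_{(0,\infty)} x^\gamma\,\mu_0(dx)\quad\mbox{if $b=1$}.
$$
This characterizes the data which gel instantaneously.
Both formulas are cases of one formula, which does not require homogeneity of the kernel.
We also bound the mass of the gel from above and below at every time,
and we prove uniqueness up to the gelation time with no moment assumption.
\end{abstract}

\section{Introduction}
We study the coagulation equation
\begin{equation}
\label{eq:1.1}
\partial_t f(x,t)=\frac12\int_0^xK(x-y,y)f(x-y,t)f(y,t)\,dy
-f(x,t)\int_0^\infty K(x,y)f(y,t)\,dy
\end{equation}
for $x>0$ and $t>0$.
Here $f(x,t)$ is the concentration of clusters of mass $x$,
and the symmetric kernel $K(x,y)$ is the rate at which clusters of masses $x$ and $y$ merge.
We allow $f(x,t)\,dx$ to be a measure $\mu_t$, so the discrete equation is included.
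Each merger preserves mass. Nevertheless, if $K$ grows fast enough,
mass escapes to $x=\infty$ after a finite time $\Tg$.
This is called gelation (see \cite{A,BLL}).
Our subject is the dependence of $\Tg$, and of the escaped mass, on the initial datum $\mu_0$.
\vspace{3pt}

The standard gelling kernels are
\begin{equation}
\label{eq:1.2}
K(x,y)=x^ay^b+x^by^a,\qquad a\le b\le 1,\quad\gamma:=a+b>1.
\end{equation}
To describe what is known for them, write
$$
M_p(\mu):=\int_{(0,\infty)}x^p\,\mu(dx),\qquad
F_\mu(R):=\int_{[R,\infty)}x\,\mu(dx).
$$
\begin{itemize}
\item[(a)]
The kernel $K=xy$ is explicitly solvable, and $\Tg=1/M_2(\mu_0)$.
In particular, $\Tg=0$ if and only if $M_2(\mu_0)=\infty$.
See \cite{Mc,MP,NZ}, and \cite{HP} for bilinear kernels.
\item[(b)]
Fournier and Lauren\c{c}ot~\cite{FL} proved local existence and uniqueness
in the class $M_\gamma<\infty$; see also Norris~\cite{N1}.
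In this class $dM_\gamma/dt\le CM_\gamma^2$, which gives
$\Tg\ge c/M_\gamma(\mu_0)$.
\item[(c)]
Escobedo, Mischler and Perthame~\cite{EMP} proved that every nonzero solution gels.
See also Jeon~\cite{J}, Rezakhanlou~\cite{R} and, for a short proof covering many kernels, Fournier~\cite{F}.
The arguments of \cite{EMP,F} bound the flux through a size $R$ by the total mass.
They lead to estimates of the form
$\Tg\le CM_1(\mu_0)R^{1-\gamma}F_{\mu_0}(R)^{-2}$.
\end{itemize}
The bounds in (b) and (c) are not comparable, even for compactly supported data.
They also leave open which data gel instantaneously.
If $F_{\mu_0}(R)$ behaves like $R^{-\eta}$ for large $R$,
then (b) gives $\Tg>0$ for $\eta>\gamma-1$, while (c) gives $\Tg=0$ only for $\eta<(\gamma-1)/2$.
The mismatch between the known upper and lower bounds for gelation times
is pointed out in \cite[Section~1.4]{HP}.
We know of no earlier necessary and sufficient condition for $\Tg>0$
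for the kernels \eqref{eq:1.2} with $a<1$.
\vspace{3pt}

We close this gap for a class of kernels that contains \eqref{eq:1.2}.
We find one functional of $\mu_0$ which is comparable to $1/\Tg$ for every solution.
A truncated version of it controls the mass of the gel at all times.
For \eqref{eq:1.2} the condition $M_\gamma(\mu_0)<\infty$ turns out to be
necessary for $\Tg>0$ when $b=1$, and not necessary when $b<1$.
\vspace{3pt}

Write $x\vee y:=\max\{x,y\}$ and $x\wedge y:=\min\{x,y\}$, and set
$$
\kappa(x,y):=\frac{K(x,y)}{x\vee y},\qquad k(x):=\kappa(x,x).
$$
We always assume that $K$ is positive, continuous and symmetric on $(0,\infty)^2$,
and that there are constants $A\ge 1$ and $0<\delta\le q$ such that
\begin{align}
\label{eq:1.3}
A^{-1}\lambda^{-q}&\le\frac{\kappa(\lambda x,y)}{\kappa(x,y)}\le A,\\
\label{eq:1.4}
A^{-1}\lambda^{\delta}&\le\frac{\kappa(\lambda x,\lambda y)}{\kappa(x,y)}\le A\lambda^q
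\end{align}
for $0<y\le x$ and $\lambda\ge 1$.
Thus $K$ grows at most linearly in the larger variable and superlinearly under dilations.
The notation $X\asymp Y$ means that $X/Y$ is bounded above and below by positive constants.
Every continuous symmetric kernel comparable to \eqref{eq:1.2} is admissible,
because then $\kappa(x,y)\asymp x^{b-1}y^a$ for $y\le x$.

Let ${\cal M}$ be the set of nonnegative Borel measures $\mu$ on $(0,\infty)$
with $M_0(\mu)+M_1(\mu)<\infty$.
For a function $\psi$ put $\Delta\psi(x,y):=\psi(x+y)-\psi(x)-\psi(y)$.
\begin{definition}
\label{Def:1.1}
{\rm (i)} Let $\{\mu_t\}_{t\ge 0}\subset{\cal M}$ be a measurable family such that
$M_0(\mu_t)+M_1(\mu_t)$ is locally bounded on $[0,\infty)$.
We call it a solution of \eqref{eq:1.1} if
\begin{equation}
\label{eq:1.5}
\int\psi\,d\mu_t=\int\psi\,d\mu_0
+\frac12\int_0^t\!\!\iint K(x,y)\,\Delta\psi(x,y)\,\mu_s(dx)\mu_s(dy)\,ds
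\end{equation}
for all $t>0$ and all bounded Borel functions $\psi$ that vanish for large $x$.
\vspace{3pt}
\newline
{\rm (ii)} The gel mass and the gelation time of a solution are
$$
G(t):=M_1(\mu_0)-M_1(\mu_t),\qquad \Tg:=\sup\{t\ge 0\,:\,G(t)=0\}.
$$
\end{definition}
We check in Section~2 that \eqref{eq:1.5} makes sense and that $G$ is nondecreasing.
For $\mu\in{\cal M}$ define
\begin{equation}
\label{eq:1.6}
\begin{gathered}
U_\mu(r):=\int\kappa(r,x\wedge r)\,x\,\mu(dx),\\
N_\mu(R):=\sup_{0<r\le R}U_\mu(r),\qquad
\|\mu\|:=\sup_{r>0}U_\mu(r)\in[0,\infty].
\end{gathered}
\end{equation}
The number $U_\mu(r)$ is the relative growth rate of a test cluster of mass $r$ in the medium $\mu$,
when the larger clusters are counted as if they were cut into pieces of mass $r$.
\vspace{5pt}

Our first theorem is a condition that the initial datum must satisfy if little mass has been lost.
The second is its converse.
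\begin{theorem}
\label{Thm:1.1}
There is $C_1>0$, depending only on $A$, $\delta$ and $q$, such that every solution of \eqref{eq:1.1} satisfies
$$
N_{\mu_0}(R)\le C_1\left(\frac1t+k(R)G(t)\right)\qquad\mbox{for all $t>0$ and $R>0$}.
$$
\end{theorem}
\begin{theorem}
\label{Thm:1.2}
There is $C_2>0$, depending only on $A$, $\delta$ and $q$, such that every solution of \eqref{eq:1.1} satisfies
$$
N_{\mu_t}(R)+k(R)G(t)\le C_2N_{\mu_0}(R)
\qquad\mbox{whenever}\quad C_2\,t\,N_{\mu_0}(R)\le 1.
$$
\end{theorem}
Together they determine the gel mass and the gelation time.
\begin{corollary}
\label{Cor:1.1}
Let $\{\mu_t\}$ be a solution of \eqref{eq:1.1} with $\mu_0\ne 0$.
Set $C_*:=\max\{2C_1,C_2\}$ and
$$
R_*(t):=\sup\{R>0\,:\,tN_{\mu_0}(R)\le 1\}\in(0,\infty].
$$
Then, with the convention $k(\infty)=\infty$,
\begin{equation}
\label{eq:1.7}
\frac{1}{t\,k(R_*(t/C_*))}\le G(t)\le\frac{1}{t\,k(R_*(C_*t))}\qquad\mbox{for all $t>0$}.
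\end{equation}
Moreover,
\begin{equation}
\label{eq:1.8}
\frac{1}{C_*\|\mu_0\|}\le\Tg\le\frac{C_*}{\|\mu_0\|}.
\end{equation}
In particular, $\Tg>0$ if and only if $\|\mu_0\|<\infty$. In that case
\begin{equation}
\label{eq:1.9}
\frac{1}{C_*(\Tg-t)}\le\|\mu_t\|\le\frac{C_*}{\Tg-t}\qquad\mbox{for $0\le t<\Tg$}.
\end{equation}
\end{corollary}
\begin{corollary}
\label{Cor:1.2}
Let $K$ be comparable to the kernel in \eqref{eq:1.2}, and let $\mu_0\ne 0$.
Then every solution satisfies, with constants depending only on $K$,
\begin{itemize}
\item[{\rm (i)}] $\displaystyle{1/\Tg\asymp\sup_{R>0}R^{\gamma-1}F_{\mu_0}(R)}$ if $b<1$;
\item[{\rm (ii)}] $1/\Tg\asymp M_\gamma(\mu_0)$ if $b=1$.
\end{itemize}
The two sides are infinite at the same time.
\end{corollary}
\begin{remark}
\label{Rem:1.1}
The functional $\|\cdot\|$ is monotone and subadditive.
Hence \eqref{eq:1.8} is a comparison principle up to constants:
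adding clusters to the initial datum, or enlarging the kernel within the class
\eqref{eq:1.3}--\eqref{eq:1.4}, can delay gelation by at most a fixed factor.
\end{remark}
The next two theorems complete the Cauchy theory.
For the kernels \eqref{eq:1.2}, existence of weak solutions is known (see \cite{EMP,BLL}).
We include a proof because our class of kernels and data is wider. Set
$$
d(\mu,\nu):=\int_0^\infty|\mu((z,\infty))-\nu((z,\infty))|\,dz\le M_1(\mu)+M_1(\nu).
$$
\begin{theorem}
\label{Thm:1.3}
For every $\mu_0\in{\cal M}$, equation \eqref{eq:1.1} has a solution.
\end{theorem}
\begin{theorem}
\label{Thm:1.4}
Assume in addition that $K\in C^1((0,\infty)^2)$ and
$|\partial_xK(x,y)|\le BK(x,y)/x$ for some $B>0$.
Let $\{\mu_t\}$ and $\{\nu_t\}$ be solutions with $\|\mu_s\|+\|\nu_s\|\le L$ for $0\le s\le t$. Then
\begin{equation}
\label{eq:1.10}
d(\mu_t,\nu_t)\le e^{ABLt}\,d(\mu_0,\nu_0).
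\end{equation}
Consequently, any two solutions with the same initial datum have the same gelation time,
and they coincide on $[0,\Tg)$.
\end{theorem}
The kernels \eqref{eq:1.2} satisfy the extra assumption.
For them the Cauchy problem is therefore locally well posed among mass-conserving solutions
exactly when the quantity in Corollary~\ref{Cor:1.2} is finite.
For $b<1$ this class of data is strictly larger than the one in (b).
\begin{remark}
\label{Rem:1.2}
{\rm (i)} For $b>1$ we have $\|\mu\|=\infty$ for every $\mu\ne 0$.
This agrees with the instantaneous gelation found for such kernels in {\rm\cite{vD,CdC}}.
\vspace{3pt}
\newline
{\rm (ii)} Positivity of $K$ on the diagonal is needed.
If $K(x,x)=0$, the Dirac mass at $x$ is a stationary solution.
\vspace{3pt}
\newline
{\rm (iii)} We do not treat kernels of degree one with logarithmic corrections,
nor uniqueness after $\Tg$.
The constants in \eqref{eq:1.8} are not optimal, but see Theorem~{\rm\ref{Thm:5.2}}.
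\end{remark}

To prove Theorem~\ref{Thm:1.1} we test the equation twice with bounded increasing functions.
The first test uses only mergers between clusters of comparable size, as in \cite{J,EMP,F}.
Unlike there, we close the estimate on the tested quantity itself and not on the total mass.
The result is a Riccati inequality for a bounded function, and this restricts its initial value.
The same device gives necessary conditions on initial data for semilinear heat equations (see \cite{W,HI}).
The first test suffices when $b<1$.
The second test measures the cumulative effect of much smaller clusters,
and its error term is controlled by the first.
For Theorem~\ref{Thm:1.2} we show that the second family of test functions
satisfies a closed inequality involving only the parameters $r\le R$.
No a priori information on the tail is needed, so the estimate holds for every solution.
The proof of Theorem~\ref{Thm:1.4} follows the computation of \cite{FL} for tail distribution functions,
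with a constant weight in place of $z^{\gamma-1}$.
\vspace{3pt}

Section~2 contains elementary facts about the kernel and about test functions.
Theorem~\ref{Thm:1.1} is proved in Section~3, and the other statements above are proved in Section~4.
In Section~5 we apply them to data with power tails.
There we find the size of the gel for small times and, for $b=1$, an asymptotically exact gelation time.

\section{Preliminaries}
In Sections~2--4 the letters $C$ and $c$ stand for positive constants that depend only on $A$, $\delta$ and $q$,
unless a subscript shows a further dependence.
For a solution $\{\mu_t\}$ we write $m_t(dx):=x\,\mu_t(dx)$.

By \eqref{eq:1.4},
\begin{equation}
\label{eq:2.1}
A^{-1}\lambda^\delta k(x)\le k(\lambda x)\le A\lambda^qk(x),\qquad x>0,\ \lambda\ge 1.
\end{equation}
Hence $k(x)\to 0$ as $x\to 0$ and $k(x)\to\infty$ as $x\to\infty$.
If $0<y\le z\le r$ and $\lambda=z/y$, then
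$$
\frac{\kappa(r,z)}{\kappa(r,y)}
=\frac{\kappa(r,z)}{\kappa(\lambda r,z)}\cdot\frac{\kappa(\lambda r,\lambda y)}{\kappa(r,y)}.
$$
So \eqref{eq:1.3} and \eqref{eq:1.4} give
\begin{equation}
\label{eq:2.2}
A^{-2}\left(\frac zy\right)^{\delta}\le\frac{\kappa(r,z)}{\kappa(r,y)}\le A^2\left(\frac zy\right)^{2q},
\qquad 0<y\le z\le r.
\end{equation}
In particular,
\begin{equation}
\label{eq:2.3}
N_\mu(R)\le Ck(R)M_1(\mu).
\end{equation}
By \eqref{eq:1.3} we also have $\kappa(x,y)\le Ak(x\wedge y)$, and therefore
\begin{equation}
\label{eq:2.4}
K(x,y)\le A^2k(R)(x+y)\qquad\mbox{if}\quad x\wedge y\le R.
\end{equation}
If $\psi$ vanishes on $(R,\infty)$, then $\Delta\psi$ vanishes unless $x\wedge y\le R$.
Thus the integrals in \eqref{eq:1.5} converge absolutely.
The functions $\one_{(0,R]}$ and $x\one_{(0,R]}$ satisfy $\Delta\psi\le 0$. It follows that
\begin{equation}
\label{eq:2.5}
\mu_t((0,R]),\quad M_0(\mu_t)\quad\mbox{and}\quad M_1(\mu_t)\quad\mbox{are nonincreasing in $t$}.
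\end{equation}

\begin{lemma}
\label{Lem:2.1}
Let $Y$ be a bounded nonnegative measurable function on $[0,T]$, and let $\alpha,Y_0>0$.
\begin{itemize}
\item[{\rm (i)}] If $Y(t)\ge Y_0+\alpha\int_0^tY^2\,ds$ on $[0,T]$, then $Y_0\le 1/(\alpha T)$.
\item[{\rm (ii)}] If $Y(t)\le Y_0+\alpha\int_0^tY^2\,ds$ on $[0,T]$ and $2\alpha TY_0\le 1$,
then $Y\le 2Y_0$ on $[0,T]$.
\end{itemize}
\end{lemma}
\pf{Proof}
The function $Z(t):=Y_0+\alpha\int_0^tY^2\,ds$ is positive and Lipschitz.
In case (i) we have $(1/Z)'\le-\alpha$, and in case (ii) we have $(1/Z)'\ge-\alpha$.
Integration gives the two assertions.
\fin

In the next lemma the gel is counted as mass located at $x=\infty$.
\begin{lemma}
\label{Lem:2.2}
Let $\{\mu_t\}$ be a solution, and let $g$ be a bounded, nonnegative and nondecreasing function on $(0,\infty)$.
Set
$$
Y_g(t):=\int g\,dm_t+g(\infty)G(t).
$$
Then, for $0\le s<t$,
\begin{equation}
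\label{eq:2.6}
Y_g(t)-Y_g(s)\ge\int_s^t\!\!\iint\frac{K(x,y)}{y}\,[g(x+y)-g(x)]\,m_\tau(dx)m_\tau(dy)\,d\tau\ge 0.
\end{equation}
The first inequality is an equality if $g$ is constant for large $x$.
\end{lemma}
\pf{Proof}
Suppose first that $g$ is constant for large $x$.
Then $\psi(x):=x[g(x)-g(\infty)]$ is admissible in \eqref{eq:1.5}, and
\begin{gather*}
\int\psi\,d\mu_t=Y_g(t)-g(\infty)M_1(\mu_0),\\
\Delta\psi(x,y)=x[g(x+y)-g(x)]+y[g(x+y)-g(y)].
\end{gather*}
The symmetry of $K$ now gives equality in \eqref{eq:2.6}.
For general $g$, apply this to $g(\cdot\wedge n)$ and let $n\to\infty$.
We use dominated convergence on the left and Fatou's lemma on the right.
\fin

Both \eqref{eq:2.5} and Lemma~\ref{Lem:2.2} remain true, with the same proofs,
if $K$ is replaced by a nonnegative symmetric Borel kernel not exceeding $K$.

Our main test functions are
$$
g_r(x):=\int_0^{x\wedge r}\kappa(r,z)\,\frac{dz}{z},\qquad r>0.
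$$
We write $\Phi_r(t):=Y_{g_r}(t)$.
\begin{lemma}
\label{Lem:2.3}
For $r>0$ and $x>0$ we have $g_r(x)\asymp\kappa(r,x\wedge r)$ and $g_r(2x)\le Cg_r(x)$. Hence
\begin{equation}
\label{eq:2.7}
\Phi_r(t)\asymp U_{\mu_t}(r)+k(r)G(t).
\end{equation}
Moreover,
\begin{alignat}{2}
\label{eq:2.8}
g_r(x+y)-g_r(x)&\le C\,\frac yx\,g_r(x) &\qquad&\mbox{if}\quad 0<y\le x,\\
\label{eq:2.9}
g_r(x+y)-g_r(x)&\ge c\,\frac yx\,\kappa(r,x) &&\mbox{if}\quad 0<y\le x<r/2.
\end{alignat}
\end{lemma}
\pf{Proof}
Let $x\le r$. By \eqref{eq:2.2} we have $\kappa(r,z)\le C(z/x)^\delta\kappa(r,x)$ for $z\le x$,
and $\kappa(r,z)\asymp\kappa(r,x)$ for $x/2\le z\le(2x)\wedge r$.
Integrating these bounds against $dz/z$ gives all the assertions for $x\le r$.
For $x\ge r$ the function $g_r$ is constant, and the assertions follow from the case $x=r$.
\fin

\section{Proof of Theorem~\ref{Thm:1.1}}
We begin with a bound for the tail of a solution.
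\begin{lemma}
\label{Lem:3.1}
Let $\{\mu_t\}$ be a solution. Then, for $R>0$ and $0\le s<t$,
\begin{equation}
\label{eq:3.1}
F_{\mu_s}(R)+G(s)\le C\left(\frac{1}{k(R)(t-s)}+G(t)\right).
\end{equation}
\end{lemma}
\pf{Proof}
Let $I_j:=[2^jR,2^{j+1}R)$ for $j=0,1,\dots$, and define
$$
g:=0\quad\mbox{on}\quad(0,R),\qquad g:=\sum_{i=0}^j2^{-i\delta/2}\quad\mbox{on}\quad I_j.
$$
Set $Y:=Y_g$ and $C_0:=g(\infty)$. Since $1\le g\le C_0$ on $[R,\infty)$,
\begin{equation}
\label{eq:3.2}
F_{\mu_\tau}(R)+G(\tau)\le Y(\tau)\le C_0\,[F_{\mu_\tau}(R)+G(\tau)].
\end{equation}
If $x,y\in I_j$, then $x+y\in I_{j+1}$, so $g(x+y)-g(x)=2^{-(j+1)\delta/2}$.
For such $x$ and $y$, \eqref{eq:1.3} and \eqref{eq:2.1} give
$$
\frac{K(x,y)}{y}\ge\kappa(x,y)\ge c\,k(x\wedge y)\ge c\,2^{j\delta}k(R).
$$
The integrand in \eqref{eq:2.6} is nonnegative, so we may keep only these pairs.
By the Cauchy--Schwarz inequality,
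\begin{equation}
\label{eq:3.3}
\begin{split}
Y(\sigma)-Y(s)&\ge c\,k(R)\int_s^\sigma\sum_{j\ge 0}2^{j\delta/2}m_\tau(I_j)^2\,d\tau\\
&\ge c\,k(R)\int_s^\sigma F_{\mu_\tau}(R)^2\,d\tau,\qquad\sigma>s.
\end{split}
\end{equation}
If $Y(s)\le 2C_0G(t)$, then \eqref{eq:3.1} follows from \eqref{eq:3.2}.
Assume $Y(s)>2C_0G(t)$. Since $Y$ and $G$ are nondecreasing, \eqref{eq:3.2} gives
$$
F_{\mu_\tau}(R)\ge\frac{Y(\tau)}{C_0}-G(t)\ge\frac{Y(\tau)}{2C_0},\qquad s\le\tau\le t.
$$
Insert this into \eqref{eq:3.3}.
As $Y\le C_0M_1(\mu_0)$ is bounded, Lemma~\ref{Lem:2.1}~(i) yields $Y(s)\le C/[k(R)(t-s)]$.
With \eqref{eq:3.2} this proves \eqref{eq:3.1}.
\fin

\pf{Proof of Theorem~\ref{Thm:1.1}}
Fix $r>0$ and $t>0$, and set
$$
S(\tau):=\int_{(0,r/2)}\kappa(r,x)\,m_\tau(dx),\qquad E:=\frac1t+k(r)G(t).
$$
By \eqref{eq:2.7} and \eqref{eq:2.2},
$$
\Phi_r(\tau)\le CS(\tau)+Ck(r)\,[F_{\mu_\tau}(r/2)+G(\tau)].
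$$
We estimate the last term by Lemma~\ref{Lem:3.1} and use $k(r)\asymp k(r/2)$.
This gives a constant $C'$, depending only on $A$, $\delta$ and $q$, such that
\begin{equation}
\label{eq:3.4}
\Phi_r(\tau)\le C'S(\tau)+C'E,\qquad 0\le\tau\le t/2.
\end{equation}

Next let $0<y\le x<r/2$. By \eqref{eq:2.9} and the upper bound in \eqref{eq:1.3},
$$
\frac{K(x,y)}{y}\,[g_r(x+y)-g_r(x)]\ge c\,\kappa(x,y)\kappa(r,x)\ge c\,\kappa(r,y)\kappa(r,x).
$$
The right-hand side is symmetric in $x$ and $y$.
So its integral over $\{y\le x<r/2\}$ with respect to $m_\tau\otimes m_\tau$ is at least $cS(\tau)^2/2$.
Lemma~\ref{Lem:2.2} therefore gives
\begin{equation}
\label{eq:3.5}
\Phi_r(\sigma)\ge\Phi_r(0)+c\int_0^\sigma S(\tau)^2\,d\tau,\qquad\sigma>0.
\end{equation}

Suppose that $\Phi_r(0)>2C'E$. Since $\Phi_r$ is nondecreasing,
\eqref{eq:3.4} shows that $S\ge\Phi_r/(2C')$ on $[0,t/2]$.
The function $\Phi_r$ is bounded by $g_r(\infty)M_1(\mu_0)$.
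So \eqref{eq:3.5} and Lemma~\ref{Lem:2.1}~(i) give $\Phi_r(0)\le C/t$.
Thus $\Phi_r(0)\le CE$ in all cases, and by \eqref{eq:2.7}
$$
U_{\mu_0}(r)\le C\left(\frac1t+k(r)G(t)\right).
$$
We take the supremum over $0<r\le R$ and use $k(r)\le Ak(R)$. This proves the theorem.
\fin

\section{Proof of Theorems~\ref{Thm:1.2}, \ref{Thm:1.3} and \ref{Thm:1.4}}
\pf{Proof of Theorem~\ref{Thm:1.2}}
We may assume $\mu_0\ne 0$. Fix $R>0$ and set
$$
P(t):=\sup_{0<r\le R}\Phi_r(t).
$$
This function is nondecreasing by Lemma~\ref{Lem:2.2}, and $P\le Ck(R)M_1(\mu_0)$.
By \eqref{eq:2.7},
\begin{equation}
\label{eq:4.1}
P(t)\asymp N_{\mu_t}(R)+k(R)G(t).
\end{equation}
Let $0<r\le R$. Since $g_r$ is constant on $[r,\infty)$, equality holds in \eqref{eq:2.6},
and only $x<r$ contributes to the double integral.
We split this integral into the part $J_1$ where $y\le x$ and the part $J_2$ where $y>x$.

By \eqref{eq:2.8},
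\begin{align*}
J_1&\le C\int_{(0,r)}g_r(x)\int_{(0,x]}\kappa(x,y)\,m_\tau(dy)\,m_\tau(dx)\\
&\le C\int_{(0,r)}g_r(x)U_{\mu_\tau}(x)\,m_\tau(dx)\le CP(\tau)^2.
\end{align*}
In $J_2$ we have $x<y\wedge r$. Then $g_r(x+y)\le Cg_r(y)$ by Lemma~\ref{Lem:2.3},
and $K(x,y)/y=\kappa(y,x)\le A\kappa(y\wedge r,x)$ by \eqref{eq:1.3}. Hence
$$
J_2\le C\int g_r(y)\,U_{\mu_\tau}(y\wedge r)\,m_\tau(dy)\le CP(\tau)^2.
$$
In both estimates $U_{\mu_\tau}$ is evaluated only at points of $(0,R]$.
Taking the supremum over $r$, we arrive at
$$
P(t)\le P(0)+C\int_0^tP(\tau)^2\,d\tau.
$$
By Lemma~\ref{Lem:2.1}~(ii), $P(t)\le 2P(0)$ as long as $2CtP(0)\le 1$.
Since $G(0)=0$, the theorem follows from \eqref{eq:4.1}.
\fin

\pf{Proof of Corollary~\ref{Cor:1.1}}
The function $N_{\mu_0}$ is nondecreasing, and $N_{\mu_0}(R)\to 0$ as $R\to 0$ by \eqref{eq:2.3}.
So $R_*(t)>0$.
If $R<R_*(C_*t)$, then $C_*tN_{\mu_0}(R)\le 1$, and Theorem~\ref{Thm:1.2} gives $k(R)G(t)\le 1/t$.
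If $R>R_*(t/C_*)$, then $N_{\mu_0}(R)>2C_1/t$, and Theorem~\ref{Thm:1.1} gives $k(R)G(t)\ge 1/t$.
Since $k$ is continuous and tends to infinity, \eqref{eq:1.7} follows.

We have $R_*(t)=\infty$ if and only if $t\|\mu_0\|\le 1$.
So \eqref{eq:1.7} shows that $G(t)=0$ when $C_*t\|\mu_0\|\le 1$,
and that $G(t)>0$ when $t\|\mu_0\|>C_*$. This is \eqref{eq:1.8}.
Finally, for $t<\Tg$ the family $\{\mu_{t+s}\}_{s\ge 0}$ is a nonzero solution with gelation time $\Tg-t$.
Applying \eqref{eq:1.8} to it gives \eqref{eq:1.9}.
\fin

\pf{Proof of Corollary~\ref{Cor:1.2}}
Here $a>0$, $k(r)\asymp r^{\gamma-1}$ and
\begin{equation}
\label{eq:4.2}
U_\mu(r)\asymp r^{b-1}\int(x\wedge r)^a\,x\,\mu(dx)=a\,r^{b-1}\int_0^rs^{a-1}F_\mu(s)\,ds.
\end{equation}
If $b=1$, the middle expression increases to $M_\gamma(\mu)$ as $r\to\infty$.
Let $b<1$ and $W:=\sup_{s>0}s^{\gamma-1}F_\mu(s)$.
The last expression in \eqref{eq:4.2} is at least $r^{\gamma-1}F_\mu(r)$, because $F_\mu$ is nonincreasing.
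It is at most $a\,r^{b-1}W\int_0^rs^{-b}\,ds=aW/(1-b)$.
Hence $\|\mu\|\asymp W$. In both cases we conclude by \eqref{eq:1.8}.
\fin

\pf{Proof of Theorem~\ref{Thm:1.3}}
The kernel $K_n(x,y):=K(x,y)\one_{\{x\vee y<2^n\}}$ is bounded.
For a bounded measurable kernel and a finite initial measure,
the coagulation equation has a global solution in the class of finite measures
(see \cite[Theorem~2.1]{N1}).
Let $\{\mu^n_t\}$ be this solution for $K_n$ and $\mu_0$, and let $m^n_t:=x\mu^n_t$.
By \eqref{eq:2.5},
$$
M_0(\mu^n_t)\le M_0(\mu_0),\qquad M_1(\mu^n_t)\le M_1(\mu_0),\qquad
\mu^n_t((0,r])\le\mu_0((0,r]).
$$
So these measures are tight on $(0,\infty)$, uniformly in $n$ and $t$.

Let $\psi$ be bounded and continuous, with $\psi=0$ on $[R_0,\infty)$.
By \eqref{eq:2.4} the functions $t\mapsto\int\psi\,d\mu^n_t$ are uniformly Lipschitz.
Hence, along a subsequence, $\mu^n_t$ converges narrowly to some $\mu_t\in{\cal M}$ for every $t\ge 0$.
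The limit is narrowly continuous in $t$ and obeys the same bounds.

Let $R=2^i\ge\max\{R_0,1\}$ and $n>i+1$.
We repeat the derivation of \eqref{eq:3.3} for $K_n$, using only the intervals $I_j$ contained in $[R,2^n)$.
Since $Y\le C_0M_1(\mu_0)$, we get
\begin{equation}
\label{eq:4.3}
\int_0^\infty m^n_s([R,2^n))^2\,ds\le\frac{CM_1(\mu_0)}{k(R)}.
\end{equation}
Choose a continuous function $0\le\chi\le 1$ with $\chi=1$ on $(0,R]$ and $\chi=0$ on $[2R,\infty)$.
The function $K_n\,\Delta\psi\,\chi(x)\chi(y)$ is bounded, continuous and independent of $n$.
So its contribution to \eqref{eq:1.5} passes to the limit.
In the remaining part of the double integral, one variable is at most $R_0$ and the other lies in $[R,2^n)$.
By \eqref{eq:2.4} and \eqref{eq:4.3}, the time integral of this part over $(0,t)$ is at most
$C_{\psi,\mu_0}(t/k(R))^{1/2}$.
The corresponding part for $\mu_s$ and $K$ is at most $C_{\psi,\mu_0}\int_0^tF_{\mu_s}(R)\,ds$.
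Both bounds tend to zero as $R\to\infty$. Thus \eqref{eq:1.5} holds for $\psi$.

For fixed $t$ and $R_0$, both sides of \eqref{eq:1.5} are integrals of $\psi$
against finite signed measures on $(0,R_0)$.
Therefore \eqref{eq:1.5} extends to bounded Borel functions $\psi$ vanishing on $[R_0,\infty)$.
\fin

\pf{Proof of Theorem~\ref{Thm:1.4}}
For $0\le s\le t$ set
$$
\sigma_s:=\mu_s-\nu_s,\qquad\pi_s:=\mu_s+\nu_s,\qquad E_s(z):=\sigma_s((z,\infty)).
$$
Then $\|\pi_s\|\le L$.
For $y\le x$ we have $\kappa(x,y)\le A^2k(1)$ if $y\le 1$, and $\kappa(x,y)\le\kappa(x,y)y$ if $y\ge 1$. So
$$
\iint K\,d\pi_s\,d\pi_s\le 2M_1(\pi_s)\,[A^2k(1)M_0(\pi_s)+L].
$$
By dominated convergence, \eqref{eq:1.5} holds on $[0,t]$ for all bounded Borel functions $\psi$.
We take $\psi=\one_{(z,\infty)}$ and write $D_z:=\Delta\psi$.
Then $s\mapsto E_s(z)$ is absolutely continuous. Since $KD_z$ is symmetric,
$$
\partial_sE_s(z)=\frac12\iint K(x,y)D_z(x,y)\,\sigma_s(dx)\,\pi_s(dy).
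$$

For fixed $y$ and $z$, the function $x\mapsto K(x,y)D_z(x,y)$ is left continuous and tends to $0$ as $x\to 0$.
It jumps at $x=z$ and, if $y<z$, at $x=z-y$.
Its variation on $(0,x)$ is at most $C_{y,z,K}(1+x)$,
by the bound on $\partial_xK$ and $\kappa(x,y)\le Ak(x\wedge y)$.
So we may integrate by parts in $x$, and we obtain
\begin{equation}
\label{eq:4.4}
\begin{split}
2\,\partial_sE_s(z)=\int\Big\{&\one_{\{y<z\}}K(z-y,y)E_s(z-y)-K(z,y)E_s(z)\\
&+\int_0^\infty\partial_xK(x,y)D_z(x,y)E_s(x)\,dx\Big\}\,\pi_s(dy).
\end{split}
\end{equation}
Multiply \eqref{eq:4.4} by ${\rm sgn}\,E_s(z)$ and integrate over $0<z<n$.
The first two terms are integrable by \eqref{eq:2.4}, and together they contribute at most
$$
\int\left\{\int_0^{(n-y)_+}K(x,y)|E_s(x)|\,dx-\int_0^nK(x,y)|E_s(x)|\,dx\right\}\pi_s(dy)\le 0.
$$
For the third term, note that $\int_0^\infty|D_z(x,y)|\,dz=2(x\wedge y)$ and
$$
|\partial_xK(x,y)|\,(x\wedge y)\le B\kappa(x,y)\,y\le AB\,\kappa(x,x\wedge y)\,y.
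$$
So the third term contributes at most
$$
2AB\int_0^\infty U_{\pi_s}(x)|E_s(x)|\,dx\le 2ABL\,d(\mu_s,\nu_s).
$$
We integrate in time and let $n\to\infty$. This gives
$$
d(\mu_\tau,\nu_\tau)\le d(\mu_0,\nu_0)+ABL\int_0^\tau d(\mu_s,\nu_s)\,ds,\qquad 0\le\tau\le t.
$$
Since $d(\mu_s,\nu_s)$ is bounded, Gronwall's lemma yields \eqref{eq:1.10}.

Now let $\mu_0=\nu_0\ne 0$; the case of zero data is clear from \eqref{eq:2.5}.
Let $T_1\le T_2$ be the two gelation times.
If $\|\mu_0\|=\infty$, both are zero. Otherwise $T_1>0$.
By \eqref{eq:1.9} and \eqref{eq:1.10} the solutions coincide on $[0,T_1)$.
Then \eqref{eq:1.9} gives $T_2-s\le C_*^2(T_1-s)$ for $s<T_1$, and hence $T_2=T_1$.
\fin

\section{Application}
We turn to initial data with power tails. In this section constants may depend on $K$.
The first result gives the critical decay and, when gelation is instantaneous, the size of the gel.
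\begin{theorem}
\label{Thm:5.1}
Let $K$ be comparable to the kernel in \eqref{eq:1.2}.
Let $\eta>0$, and let $\mu_0\in{\cal M}$ satisfy $F_{\mu_0}(R)\asymp R^{-\eta}$ for $R\ge 1$.
Then every solution has the following properties, with constants that may also depend on $\mu_0$.
\begin{itemize}
\item[{\rm (i)}]
If $\eta>\gamma-1$, or if $\eta=\gamma-1$ and $b<1$, then $\Tg>0$.
\item[{\rm (ii)}]
If $\eta=\gamma-1$ and $b=1$, then $e^{-C/t}\le G(t)\le e^{-c/t}$ for all small $t>0$.
\item[{\rm (iii)}]
If $\eta<\gamma-1$, then $G(t)\asymp t^{\eta/(\gamma-1-\eta)}$ for all small $t>0$.
\end{itemize}
\end{theorem}
\pf{Proof}
Assertion (i) is contained in Corollary~\ref{Cor:1.2}.
In case (ii) we have $\eta=a$, and \eqref{eq:4.2} gives $N_{\mu_0}(R)\asymp\log R$ for large $R$.
So $\log R_*(t)\asymp 1/t$ for small $t$.
In case (iii) we have $\eta<a$, and \eqref{eq:4.2} gives $N_{\mu_0}(R)\asymp R^{\gamma-1-\eta}$ for large $R$.
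So $R_*(t)\asymp t^{-1/(\gamma-1-\eta)}$ for small $t$.
Since $k(R)\asymp R^{\gamma-1}$, both assertions follow from \eqref{eq:1.7}.
\fin

\begin{remark}
\label{Rem:5.1}
For other kernels the condition $\|\mu_0\|<\infty$ can lie strictly between the two conditions of
Corollary~{\rm\ref{Cor:1.2}}.
Let $\gamma>1$ and $\beta,\omega\in(0,1)$. Take
$$
K(x,y)=xy^{\gamma-1}[\log(ex/y)]^{-\beta}\quad(y\le x),\qquad
\mu_0=x^{-\gamma-1}(\log x)^{-\omega}\one_{\{x\ge e\}}\,dx.
$$
For large $n$,
$$
U_{\mu_0}(e^n)\asymp\int_1^ns^{-\omega}(1+n-s)^{-\beta}\,ds+n^{-\omega}\asymp n^{1-\beta-\omega}.
$$
Hence $\Tg>0$ if and only if $\omega\ge 1-\beta$.
\end{remark}

For $b=1$, suppose that $M_\gamma(\mu_0)$ is spread over many scales.
Then the constant in Corollary~\ref{Cor:1.2}~(ii) can be identified.
\begin{theorem}
\label{Thm:5.2}
Let $K(x,y)=x^ay+xy^a$ with $0<a<1$, and let $\gamma=1+a$.
For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property.
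If $\mu_0\in{\cal M}$ satisfies $0<M_\gamma(\mu_0)<\infty$ and
$\sup_{R>0}R^aF_{\mu_0}(R)\le\varepsilon'M_\gamma(\mu_0)$, then
$$
\left|M_\gamma(\mu_0)\,\Tg-\frac2\gamma\right|\le\varepsilon.
$$
In particular, for $\mu_0=x^{-\gamma-1}\one_{[1,n]}\,dx$ we have
$\Tg=(2/\gamma+o(1))/\log n$ as $n\to\infty$.
\end{theorem}
\pf{Proof}
If $\{\mu_t\}$ is a solution, so is $\{\lambda\mu_{\lambda t}\}$ for $\lambda>0$.
We may therefore assume $M_\gamma(\mu_0)=1$. Write $M(t):=M_\gamma(\mu_t)$.
By \eqref{eq:1.9} and \eqref{eq:4.2},
\begin{equation}
\label{eq:5.1}
M(t)\asymp(\Tg-t)^{-1},\qquad 0\le t<\Tg.
\end{equation}
In particular $\Tg\le C$.
Set $\theta:=\min\{a,1-a\}$ and
$$
V(t):=\sup_{r>0}r^{-\theta}\int(x\wedge r)^{a+\theta}\,m_t(dx).
$$
As in \eqref{eq:4.2}, the hypothesis gives $V(0)\le C\varepsilon'$.

The function $g(x):=(x\wedge r)^{a+\theta}$ is concave and vanishes at $0$.
So $g(x+y)-g(x)$ is at most $g(x)y/x$, and also at most $g(y)$.
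Moreover, $K(x,y)/y\le 2xy^{a-1}$ for $y\le x$, and $K(x,y)/y\le 2x^a$ for $y>x$.
The equality case of Lemma~\ref{Lem:2.2} then gives $Y_g'\le 4MY_g$ on $(0,\Tg)$. Hence
\begin{equation}
\label{eq:5.2}
V(t)\le C\varepsilon'\exp\left(4\int_0^tM(s)\,ds\right),\qquad 0\le t<\Tg.
\end{equation}

Next apply Lemma~\ref{Lem:2.2} to $g(x)=(x\wedge n)^a$ and let $n\to\infty$.
By monotone convergence, $M$ is nondecreasing and locally absolutely continuous on $[0,\Tg)$, and
$$
M'=\frac12\iint K(x,y)\,[(x+y)^\gamma-x^\gamma-y^\gamma]\,\mu_t(dx)\mu_t(dy).
$$
For $y\le x$ and $z=y/x$ we have
$$
K(x,y)=xy^a(1+z^{1-a}),\qquad (x+y)^\gamma-x^\gamma-y^\gamma=\gamma x^ay\,(1+O(z^a)).
$$
So the integrand equals $\gamma x^\gamma y^\gamma(1+O(z^\theta))$.
Since $\int_{(0,x]}(y/x)^\theta y^\gamma\,\mu_t(dy)\le V(t)$, we obtain
\begin{equation}
\label{eq:5.3}
\left|M'-\frac\gamma2M^2\right|\le CVM\qquad\mbox{a.e. on }(0,\Tg).
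\end{equation}

Fix $L>1$. By \eqref{eq:5.1} there is a first time $t_L<\Tg$ with $M(t_L)=L$, and $\Tg-t_L\le C/L$.
On $[0,t_L]$ we have $1\le M\le L$.
So \eqref{eq:5.2} and \eqref{eq:5.3} give $|(1/M)'+\gamma/2|\le C_L\varepsilon'$ there.
Integrating over $[0,t_L]$, we find
$$
\left|\Tg-\frac2\gamma\right|
\le\left|t_L-\frac2\gamma\left(1-\frac1L\right)\right|+\frac CL\le C_L\varepsilon'+\frac CL.
$$
We choose first $L$ large and then $\varepsilon'$ small. This proves the first assertion.
For the last one, note that $M_\gamma(\mu_0)=\log n$ and $\sup_RR^aF_{\mu_0}(R)\le 1/a$.
\fin

\end{document}
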